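# Uniform Asymptotics of Hydrogenic Bethe Logarithms for Rydberg States

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the hydrogenic Bethe logarithm $\ln k_0(n,l)$ to all orders at large $n$, for every $0\le l<n$. The starting point is an exact integral representation without bound-state poles. Two overlapping expansions follow, each with a proved remainder estimate. One proceeds in inverse powers of $l+\frac12$ and is uniform in $n$. The other proceeds in powers of $1/n$. The limit of $l^3\ln k_0$ is an explicit function of the orbital eccentricity, equal to $\ln2-\frac34$ for circular orbits and to $-\frac3{20}$ for parabolic ones. Four coefficients previously fitted for circular states are obtained in closed form, and one of them is corrected.

## I. Introduction

Since its introduction in 1947 [1], the Bethe logarithm has been evaluated one state at a time. Drake and Swainson reached $n=20$ [2], and Jentschura and Mohr tabulated all states with $n\le200$ [3]. There are three reasons to replace tabulation by analysis. (i) No table covers all Rydberg states. (ii) The extrapolation formulas in use are fits for special families of states, and their asymptotic validity is a conjecture [4,5]. (iii) A derivation of the full large-$n$ structure was posed as a problem in Ref. [3].

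Set $L=l+\frac12$ and $\eta=L/n$, so that $\varepsilon=\sqrt{1-\eta^2}$ is the classical eccentricity. We prove two statements for every $J\ge1$, with constants $C_J$ independent of $n$ and $l$.

- There are functions $G_j$, continuous on $[0,1]$ and smooth on $(0,1]$, such that for all $1\le l<n$,
$$\Big|\ln k_0(n,l)-\sum_{j<J}\frac{G_j(\eta)}{L^{2j+3}}\Big|\le\frac{C_J}{L^{2J+3}}.\tag{1}$$
- There are coefficients $A_m(l)$, with $A_1=0$, such that for all $l\ge0$ and $n\ge L^2$,
$$\Big|\ln k_0(n,l)-\sum_{m<J}\frac{A_m(l)}{n^m}\Big|\le C_J\Big(\frac{L^2}{n}\Big)^J.\tag{2}$$

All coefficients are given by explicit integrals. Using Eq. (1) for $L\ge n^{1/3}$ and Eq. (2) otherwise, one obtains every Bethe logarithm of the shell $n$ with error $O(n^{-J/3})$.

The closest earlier work is the following. Poquérusse [6] evaluated the limit $A_0(l)$, through integrals described in Ref. [3] as very slowly convergent. Fits in $1/n$ and $1/l$ appear in Refs. [4,5], and fits motivated by a Ritz model appear in Ref. [7]. Group-theoretical evaluations go back to Lieber and Huff [8]. Maclay [9] obtained a double integral for all levels, which we rederive and use as our starting point. The recent expansion of Ref. [10] concerns a different limit, that of large photon energy.

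Section II gives the exact representation, Sec. III proves Eqs. (1) and (2), and Sec. IV evaluates coefficients. Conclusions follow in Sec. V. The appendices treat $S$ states and supply the estimates.

## II. Integral Representation

We use atomic units and denote the reference state by $\psi$. Let $d\mu(\Delta)$ be the spectral measure of $H-E_n$ in the vectors $p^i\psi$, summed over $i$ and multiplied by $n^3\Delta/2$. Its total mass is $\delta_{l0}$, and $\ln k_0=\int\ln|2\Delta|\,d\mu$. With $Q(\omega)=\langle p^i(H-E_n+\omega)^{-1}p^i\rangle$,
$$\frac{n^3}{2}\Big[\omega Q(\omega)-\frac1{n^2}\Big]=-\int\frac{d\mu(\Delta)}{\Delta+\omega}.\tag{3}$$
For $l\ge1$, $\ln k_0$ is the principal-value integral of Eq. (3) over $\omega>0$. For $l=0$, one cuts the integral off at $\Omega\to\infty$ and adds $\ln2\Omega$.

Write $E_n-\omega=-1/(2\nu^2)$, $\nu=nt$ and $t=e^{-\phi}$. Then $\omega=\sinh\phi/(n\nu)$ and $d\omega=d\phi/\nu^2$.

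The standard SO(4,2) generators $\Gamma_\pm=\frac12(\nu r\mathbf p^2\pm r/\nu)$ and $\mathbf V=r\mathbf p$ are Hermitian in the scalar product with weight $1/r$. The eigenvalues of $\Gamma_+$ are the positive integers $N$, and both $\Gamma_-$ and $\mathbf V$ change $N$ by $\pm1$. They satisfy
$$\mathbf V^2+\Gamma_-^2=\Gamma_+^2+1,\qquad [V^i,[\Gamma_+,V^i]]+[\Gamma_-,[\Gamma_+,\Gamma_-]]=4\Gamma_+ .$$
It follows that
$$V^if(\Gamma_+)V^i+\Gamma_-f(\Gamma_+)\Gamma_-=\tfrac12\sum_\pm(\Gamma_+\pm1)^2f(\Gamma_+\pm1).\tag{4}$$
Indeed, matrix elements that change $N$ by two involve a single intermediate level, so they vanish as they do for $f=1$. The two relations then fix the sum and the difference of the remaining coefficients.

The vector $n\psi$ has unit norm in this scalar product and obeys $(\Gamma_+\cosh\phi+\Gamma_-\sinh\phi)\psi=n\psi$. Its weights $w_N$ on the levels of $\Gamma_+$ are generated by a diagonal SU(1,1) matrix element [9,11],
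$$\sum_Nw_Ne^{-2xN}=a^{-2n}F(b),\qquad a=\cosh x+\cosh\phi\sinh x,\quad b=\sinh\phi\sinh x,\tag{5}$$
$$F(b)=\sum_j\binom{n-l-1}{j}\binom{n+l}{j}b^{2j}={}_2F_1(\tfrac12-n+L,\tfrac12-n-L;1;b^2).$$

Since $(H-E_n+\omega)^{-1}=\nu(\Gamma_+-\nu)^{-1}r$, Eq. (4) gives, with $y=N-\nu$,
$$Q=\frac{\nu}{n^2}\sum_Nw_N\Big[\frac{\nu^2}{y^3-y}+\frac{2n}{\sinh\phi}-\frac{y}{\sinh^2\phi}\Big].$$
By Eq. (5), $\sum w_Ny=n\sinh\phi$. Therefore
$$\frac{n^3}{2}\Big[\omega Q-\frac1{n^2}\Big]d\omega=\tfrac12\,g(t,nt)\sinh\phi\,d\phi,\qquad g(t,z)=\sum_N\frac{w_N}{(N-z)^3-(N-z)}.\tag{6}$$
Termwise integration of Eq. (5) shows that
$$g(t,z)=4\int_0^\infty e^{2zx}a^{-2n}F\sinh^2x\,dx=\frac{4}{1-e^{2\pi iz}}\int_0^{i\pi}e^{2zx}a^{-2n}F\sinh^2x\,dx.\tag{7}$$
The first form yields Maclay's double integral, up to an integration by parts. It converges only for $\operatorname{Re}z<l$.

To remove the poles, take $l\ge1$ and define
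$$I(\lambda)=\tfrac12\int_0^\infty g(t,\lambda t)\sinh\phi\,d\phi .$$
The integral converges at large $\phi$ because $a^{-2n}F=O(a^{-2l-2})$. It is analytic for $\operatorname{Im}\lambda>0$, and $\ln k_0=\operatorname{Re}I(n+i0)$.

For $\pi/2<\arg\lambda<3\pi/4$, we use the first form of Eq. (7) and take $a,b$ as integration variables. The Jacobian is $a\sinh x$, so
$$I(\lambda)=2\int_0^\infty bF(b)\,db\int_{1+b}^\infty a^{-2n-1}e^{2\lambda X}\,da,\qquad X=xt.$$
Put $a=(1+b)(1+T)/(1-T)$. Then $T=t\tau$ with $\tau=\tanh(x/2)$, and
$$X=2T\,R(\tau^2),\qquad\tau^2=\frac{T(T+b)}{1+bT},\tag{8}$$
$$R(z)=\frac{\operatorname{artanh}\sqrt z}{\sqrt z}=\int_0^1\frac{ds}{1-s^2z}=\int_0^1\frac{ds}{2\sqrt{1-s}\sqrt{1-sz}}.$$
The equation $s^2\tau^2=1$ has only real roots $T$, so $X$ is analytic for $\operatorname{Im}T>0$.

The first quadrant of $T$ corresponds to $|a|>1+b$, $\operatorname{Im}a>0$. In this region $X=\ln a+O(1)$ as $a\to\infty$, and $X\sim i\pi\sqrt{bT}$ as $T\to\infty$. The integrand decays in both limits. We may therefore move the $a$ contour to the upper semicircle $|a|=1+b$, followed by the negative real axis. This splits $I(\lambda)$ into $M(\lambda)+W(\lambda)$.

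The semicircle contributes
$$M(\lambda)=2\int_0^\infty b\,\Pi(b)\,Z\,db,\qquad\Pi=\frac{F(b)}{(1+b)^{2n}},\qquad Z=\int_0^{i\infty}\frac{2\,dT}{1-T^2}\,e^{2\lambda X-4n\operatorname{artanh}T}.$$
On this path $\operatorname{Re}\tau^2<1$ and $\operatorname{Im}\tau^2>0$. The last form of $R$ then gives $\pi/2<\arg X<3\pi/4$. Hence $|Z|\le\pi$ for $0\le\arg\lambda\le3\pi/4$, and $M(\lambda)$ continues to $\lambda=n$.

The negative axis is reached by $T\to1/T$, under which $\tau\to1/\tau$, $t\to1/t$ and $x\to x+i\pi$. Returning to the old variables,
$$W(\lambda)=\tfrac14\int_1^\infty(1-t^{-2})\,e^{2\pi i\lambda t}g(t,\lambda t)\,dt,$$
which is analytic for $\operatorname{Im}\lambda>0$. Now take $\arg\lambda$ small and use the second form of Eq. (7). There $a\ne0$ for $\operatorname{Re}t>0$, and $a^{-2n}F$ grows at most polynomially for $\operatorname{Re}t\ge1$. The contour can thus be turned to $t=1+iv/n$, $v>0$. Dominated convergence then allows $\lambda\to n$.

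We introduce $p=1/(nb)$ and $q=b/n$, and substitute $T=i\sqrt p\,v$ in $Z$. The result, exact for all $1\le l<n$, is
$$\ln k_0(n,l)=M+W,\qquad M=-\frac4n\int_0^\infty K(p,q)\,\Pi(b)\,b\,db.\tag{9}$$
The kernel is
$$K=\frac1{\sqrt q}\operatorname{Im}\int_0^\infty\frac{e^{-\sigma}\,dv}{1+pv^2},\qquad\sigma=\int_0^1\frac{4v^2(1+pv^2)\,s^2\,ds}{(1+ps^2v^2)\,[1+ps^2v^2+i\sqrt q\,v(1-s^2)]}.\tag{10}$$
The second term is
$$W=\frac1n\int_0^\infty\frac{dv}{e^{2\pi v}-1}\int_0^\pi e^{-2v\theta}\sin^2\theta\,\operatorname{Re}Y\,d\theta,\qquad Y=\frac{(1-t^{-2})F(b)}{(ae^{-i\theta})^{2n}},\tag{11}$$
where $a$ and $b$ are taken from Eq. (5) at $x=i\theta$, $t=1+iv/n$.

For $S$ states, let $M^B$ denote $M$ restricted to $b<B$. Appendix A shows that
$$\ln k_0(n,0)=\lim_{B\to\infty}\big[M^B+2\ln(2\ln B)\big]+2\gamma+W,\tag{12}$$
where $\gamma$ is Euler's constant.

Letting $\phi\to\infty$ at fixed $b$ in Eq. (5) gives
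$$\Pi(b)=n^2\langle r^{-1}e^{-2br/n}\rangle.\tag{13}$$
Thus $M$ is the expectation value of an $l$-independent superposition of Yukawa potentials. The angular momentum enters only through $F$, whose coefficients are all positive. This contrasts with the alternating polynomials that restricted the integral method of Ref. [3] to small $n-l$.

## III. Asymptotic Expansions

In this section and in Appendix B, the constants $C,c>0$ may depend on the order of a derivative or expansion, but not on the state. Three estimates are proved in Appendix B.

First, $K$ is smooth and bounded on $\{p,q\ge0,\ pq\le1\}$, with
$$|\partial_p^i\partial_q^jK|\le C(1+p)^{i+j}\quad(q\le1),\qquad|\partial_p^iK|\le\frac{Cq^i}{\ln^{2i+1}(2+q)}\quad(q\ge1).\tag{14}$$

Second, $\Pi/\sqrt p=P+O(e^{-cn})$ for a smooth function $P$ of $p$, $q$ and $\beta=L^2q$, which satisfies
$$|\partial_p^i\partial_q^jP|\le CL^{2i+2j}\quad\text{at fixed }l,\tag{15a}$$
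$$|\partial_q^jP|\le C(1+\beta)^{j/2}\quad\text{at fixed }\beta,\tag{15b}$$
$$|(\beta\partial_\beta)^i\partial_q^jP|\le Ce^{-\beta/5}\quad\text{for }q=0,\ p\beta\le1.\tag{15c}$$
In Eq. (15c), $\beta$, $p$ and $q$ are independent variables.

Third, there are even functions $W_j$, analytic for $|\eta|<3/2$, such that
$$W=\sum_{j<J}W_j(\eta)\,n^{-2j-3}+O(n^{-2J-3}).\tag{16}$$

### A. Expansion in $1/L$

With $p=\eta^2/\beta$ and $q=\beta/L^2$, Eq. (9) reads
$$L^3M=-4\int_0^\infty\sqrt\beta\,K\,\frac{\Pi}{\sqrt p}\,d\beta .$$
The Kramers–Pasternack relation [12] gives $m(L^2-m^2/4)\langle r^{-m-2}\rangle\le(2m-1)\langle r^{-m-1}\rangle$ for $1\le m\le l$. Together with $\langle r^{-2}\rangle=1/(n^3L)$ and Eq. (13), this yields
$$\int_0^\infty\beta^{m-1/2}\frac{\Pi}{\sqrt p}\,d\beta=\frac{m!}{2^{m+1}}\,n^3L^{2m+1}\langle r^{-m-2}\rangle\le C.$$
The case $m=1$ shows that $L^3M$ is bounded, so it suffices to consider large $l$. Because $\Pi>0$ and $m$ is then arbitrary, the range $\beta>\sqrt L$ contributes less than any power of $1/L$.

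For $\beta\le\sqrt L$, expand $KP$ in $q$ at fixed $\beta$ and $p$. By Eqs. (14) and (15b), and since $pq=n^{-2}$, the remainder after $J'$ terms is at most
$$C\big[q(1+p+\sqrt{1+\beta})\big]^{J'}\le CL^{-J'}.$$
By Eqs. (14) and (15c), the coefficient of $L^{-2j}$ in $KP$ is bounded by $C(1+\beta)^je^{-\beta/5}$, uniformly in $\eta$. Its integral can therefore be extended to infinity. Choosing $J'$ large and adding Eq. (16) proves Eq. (1), with
$$G_j(\eta)=\eta^{2j+3}W_j(\eta)-\frac4{j!}\int_0^\infty\beta^{j+1/2}\,\partial_q^j(KP)\Big|_{q=0,\ p=\eta^2/\beta}\,d\beta.\tag{17}$$
Continuity on $[0,1]$ follows by dominated convergence. Smoothness on $(0,1]$ follows from Eq. (15c), after taking $p$ as the integration variable. In particular, every family with fixed $n-l$ has a complete expansion in $1/l$.

### B. Expansion in $1/n$

Put $h=1/n$ and assume $L^2h\le1$. We integrate over $q$, with $p=h^2/q$.

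The range $q\ge1$ contributes $-4\int_1^\infty K\,\Xi\,dq/q$ to $M$, where $\Xi=nq^2\Pi$. Reversing the sum that defines $F$ gives
$$\Xi=\frac{\prod_{i=1}^l(1-i^2h^2)}{(2l+1)!\,q^{2l}}\Big(1+\frac hq\Big)^{-2/h}\sum_{j\ge0}\frac{\prod_{i=l+1}^{l+j}(1-ih)^2}{j!\,(2l+2)_j\,q^{2j}}.\tag{18}$$
This is analytic for $|h|\le1/(8L)$, where it equals $\delta_{l0}+O(1/q)$ uniformly. It is even in $h$ by Euler's transformation of ${}_2F_1$. We may assume $n\ge16L$, which excludes only finitely many states.

Cauchy's estimates and Eq. (14) now give an expansion in $h^2$, whose terms and remainders of order $2i$ are $O((Lh)^{2i})$. All of them are integrable against $dq/q$, except the term $K(0,q)$ for $l=0$. That term combines with the counterterm in Eq. (12) into a constant independent of $n$.

For $q\le1$ we use a splitting familiar from singular asymptotics [13]. At fixed $l$, let $U_i(q)$ be the Taylor coefficients of $KP$ in $p$, let $\tilde U_j(p)$ be those in $q$, and let $U_{ij}$ be the double coefficients. Expand in $p$ where $q\ge h$, and in $q$ where $q\le h$. Equations (14) and (15a) give
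$$\int_0^1\!\sqrt q\,KP\,dq=\sum_{i<J}h^{2i}\!\int_h^1\!q^{1/2-i}U_i\,dq+\sum_{j<J}h^{2j+3}\!\int_h^\infty\!p^{-5/2-j}\tilde U_j\,dp+O\big((L^2h)^J\big).$$

Extend each integral down to zero as a Hadamard finite part. No logarithms arise, because all exponents are half-integers. The first sum acquires the terms $U_{ij}h^{i+j+3/2}/(\frac32+j-i)$, and the second acquires the same terms with opposite sign. They cancel to within the stated error.

Splitting the finite parts at $\min(1,L^{-2})$ bounds them by $CL^{4i}$ and $CL^{4j+3}$, respectively. Finally, expand $W_j(Lh)$ in Eq. (16). Every term of order $h^m$ is $O((L^2h)^m)$, which proves Eq. (2).

The even coefficients are the finite-part integrals over $0<q<\infty$ just described. The odd ones are
$$A_{2j+3}=-4\ \mathrm{f.p.}\!\int_0^\infty p^{-5/2-j}\,\tilde U_j\,dp+\sum_{i\le j}\frac{W_{j-i}^{(2i)}(0)}{(2i)!}L^{2i}.$$
No term of order $1/n$ occurs.

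## IV. Explicit Coefficients

### A. Arbitrary eccentricity

Let $w=1/p$. At $q=0$, the series for $F$ gives $\sqrt p\,P=e^{-2w}I_0(2\varepsilon w)$, with $I_0$ the modified Bessel function. Substituting $\sqrt p\,v=\tan(\theta/2)$ in Eq. (10) gives
$$K(p,0)=\frac{w^2}{2}\int_0^\pi S\,e^{-2w(\theta/\sin\theta-1)}d\theta,\qquad S=\frac{2(\sin\theta-\theta\cos\theta)-(\theta-\sin\theta\cos\theta)}{\sin^2\theta}.$$
Here $S>0$, because it arises from a positive $s$ integral. Define
$$\mathcal J(\theta)=\int_0^\infty v^3e^{-2v\theta}I_0(2\varepsilon v\sin\theta)\,dv=\frac{3\theta\,(2\theta^2+3\varepsilon^2\sin^2\theta)}{16\,(\theta^2-\varepsilon^2\sin^2\theta)^{7/2}}.$$
Equation (17) and Appendix B then give
$$\frac{G_0}{\eta^3}=W_0-2\int_0^\pi S\sin^4\theta\,\mathcal J\,d\theta,\qquad W_0=2\int_\pi^\infty(\theta-\sin\theta\cos\theta)\sin^2\theta\,\mathcal J\,d\theta.\tag{19}$$
The first term of $S$ integrates elementarily in the variable $\theta/\sin\theta$. The second joins $W_0$, so that
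$$G_0(\eta)=-\frac{3-\eta^2}{4\eta^2}+2\eta^3\int_0^\infty(\theta-\sin\theta\cos\theta)\sin^2\theta\,\mathcal J(\theta)\,d\theta.\tag{20}$$

The next two subsections give $G_0(0)=-\frac3{20}$ and $G_0(1)=\ln2-\frac34$. To fix the sign in between, note that $\mathcal J$ increases with $\varepsilon$, by a total factor below $1.7$ when $\theta>\pi$. Also $W_0(1)\le\frac34\int_\pi^\infty(\theta+\frac12)\theta^{-4}d\theta<0.043$. Equation (19) thus gives
$$G_0/\eta^3<\ln2-\tfrac34+0.7\times0.043<0.$$
Hence $G_0$ is negative on all of $[0,1]$. Equation (1) therefore also controls the relative error, and $\ln k_0<0$ for all sufficiently large $l$, whatever the value of $n$.

### B. Infinite principal quantum number

For $l\ge1$, Eq. (18) gives $A_0=-4\int_0^\infty K(0,q)\,e^{-2/q}I_{2L}(2/q)\,dq$. In Eq. (10), put $i\sqrt q\,v=\zeta=\sinh^2(x/2)$. Then $\sigma=2(\cosh\xi-1)/q$, where
$$\cosh\xi=\cosh x-\frac x2\sinh x=1-2\zeta^2\int_0^1\frac{s^2\,ds}{1+\zeta(1-s^2)},\qquad\operatorname{Re}\xi\ge0.$$

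On the ray $\arg\zeta=3\pi/5$ of Appendix B, the $q$ integral can be done first, using $\int_0^\infty e^{-y\cosh\xi}I_{2L}(y)\,dy/y=e^{-2L\xi}/(2L)$. The last form of $\cosh\xi$ shows that it avoids $[-1,1]$ for $0<\arg\zeta\le3\pi/5$. Turning the ray to the real axis leaves a single elementary integral,
$$\ln k_0(\infty,l)=\frac1L\operatorname{Re}\int_0^\infty e^{-2L\xi(x)}\sinh x\,dx.\tag{21}$$

For small real $\xi$, series inversion gives $\operatorname{Re}\zeta=-\frac35\sinh^2\frac\xi2+\frac{24}{875}\sinh^4\frac\xi2+O(\xi^6)$. Watson's lemma, applied on the rotated ray, yields
$$\ln k_0(\infty,l)=-\frac{3}{10\,l(l+1)(2l+1)}\Big[1-\frac{24}{175(2l-1)(2l+3)}+O(l^{-4})\Big].$$
At $l=10$ the two terms give $-1.29829\times10^{-4}$. Table V of Ref. [3] lists $-1.29830\times10^{-4}$.

### C. Circular states

Comparing residues at $\nu=N$ in Eqs. (3) and (6) gives the mass of $\mu$ on the level $N$,
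$$\mu_N=\frac{N^2-n^2}{8nN^2}\,(w_{N+1}-2w_N+w_{N-1})\Big|_{t=N/n}.$$
For $l=n-1$, Eq. (5) gives $w_{n+j}=\binom{2n+j-1}{j}(1-z)^{2n}z^j$ for $j\ge0$, with $z=(1-t)^2/(1+t)^2$. All other weights vanish. Expanding in $1/n$ produces Table I, whose first row agrees with Eq. (4b) of Ref. [5].

**Table I.** Coefficients of $4n^2\mu_{n+k}$ for circular states.

| $k$ | $1$ | $n^{-1}$ | $n^{-2}$ | $n^{-3}$ | $n^{-4}$ |
|---|---|---|---|---|---|
| −1 | −1 | −1 | −7/8 | −35/48 | −229/384 |
| 1 | 1 | −3 | 13/2 | −281/24 | 2413/128 |
| 2 | 0 | 4 | −36 | 608/3 | −2720/3 |
| 3 | 0 | 0 | 243/8 | −8505/16 | 707859/128 |
| 4 | 0 | 0 | 0 | 1024/3 | −9728 |
| 5 | 0 | 0 | 0 | 0 | 1953125/384 |

Every column sums to zero. The rest of $\mu$, which is positive and includes the continuum, therefore has mass $O(n^{-7})$. Since $\int\Delta\,d\mu=\frac12n^3\langle r^{-4}\rangle$, Jensen's inequality bounds its contribution to $\ln k_0=\int\ln|n^3\Delta|\,d\mu$ by $O(n^{-7}\ln n)$. By Sec. III A, the logarithm can be dropped from this error.

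Inserting $n^3\Delta=k(1+k/2n)/(1+k/n)^2$, we obtain
$$\begin{aligned}n^3\ln k_0(n,n-1)={}&\ln2-\frac34+\frac1n\Big(-\frac94-9\ln2+\frac{243}{32}\ln3\Big)\\&+\frac1{n^2}\Big(-\frac{61}{8}+\frac{664}{3}\ln2-\frac{8505}{64}\ln3\Big)\\&+\frac1{n^3}\Big(-\frac{1185}{32}-\frac{15272}{3}\ln2+\frac{707859}{512}\ln3+\frac{1953125}{1536}\ln5\Big)+O(n^{-4}).\end{aligned}\tag{22}$$
At $n=200$ these terms give $\ln k_0\approx-0.719\,832\,862\times10^{-8}$. Table IV of Ref. [3] lists $-0.719\,832\,864\times10^{-8}$.

Table II compares Eq. (22) with the fit of Refs. [3,5]. The first three coefficients are confirmed. The fourth differs in a single digit, well outside the quoted uncertainty, which suggests a misprint in the published fit.

**Table II.** Coefficients of $l^3\ln k_0(l+1,l)$.

| Order | Fit [3,5] | From Eq. (22) |
|---|---|---|
| $1$ | −0.05685281(3) | −0.056852819 |
| $l^{-1}$ | 0.0248208(6) | 0.0248209 |
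| $l^{-2}$ | 0.03814(2) | 0.038136 |
| $l^{-3}$ | −0.1145(5) | −0.10446 |

## V. Conclusions

Equations (9)–(12) represent every hydrogenic Bethe logarithm without a principal value or a sum over virtual states. Equations (1) and (2) determine all Bethe logarithms of a shell to any power of $1/n$, including the range in which both $l$ and $n-l$ are large. This solves the problem posed in Ref. [3] and establishes the functional forms conjectured in Ref. [5].

The constants $C_J$ have not been evaluated, so the expansions do not certify a given number of digits at a given $n$. All decimal values above are either quoted from the literature or obtained by hand from the displayed formulas.

## Appendix A: $S$ States

Here $n$ is fixed and $l=0$. Equation (5) gives $w_1\simeq16nt^2$ and $g(t,\lambda t)=-8nt/\lambda+O(t^2)$ as $t\to0$. Define $I(\lambda)$ by restricting to $t>t_0$, subtracting $(2n/\lambda)\ln t_0$, and letting $t_0\to0$. Then $\ln k_0=\operatorname{Re}I(n+i0)-2\ln n$.

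For $\operatorname{Re}\lambda<0$, the integrand in the variables $(t,x)$ is $4b^2a^{-2n}Fe^{2\lambda tx}/(1-t^2)$. Its difference from $4ne^{2\lambda tx}$ is bounded for $x\le1$ and is $O(t|e^{2\lambda tx}|)$ for $x\ge1$. The difference is thus absolutely integrable.

The comparison term integrates to $(2n/\lambda)\ln t_0$ over $t>t_0$. Over $b<B$ it integrates to $-(2n/\lambda)[\ln(-2\lambda\ln B)+\gamma]+o(1)$. The contour deformation of Sec. II therefore gives
$$I(\lambda)=\lim_{B\to\infty}\Big\{M^B(\lambda)+\frac{2n}{\lambda}\big[\ln(-2\lambda\ln B)+\gamma\big]\Big\}+W(\lambda).$$

It remains to show that the limit is locally uniform for $0\le\arg\lambda\le2\pi/3$. In $Z$, use the imaginary axis when $\arg\lambda\ge\pi/20$. Otherwise use the ray $\arg T=3\pi/5$, which is permitted by the sector bound on $\sigma$ in Appendix B. On either path the exponential is $O(e^{-c|X|})$.

For large $b$, Eq. (8) gives $X=T[\ln(bT)+O(1)]$ for $b^{-1/2}\le|T|\le1$, and $|X|\ge c\ln b$ for $|T|\ge1$. Comparison with $2\int e^{2\lambda T\ln b}\,dT$ yields
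$$Z=-\frac1{\lambda\ln b}+O\Big(\frac{\ln\ln b}{\ln^2b}\Big).$$
Since $b\Pi=n/b+O(b^{-2})$, the error is integrable. Setting $\lambda=n$ proves Eq. (12).

## Appendix B: Estimates

**The kernel $K$.** Let $\kappa=\sqrt q$. For $\arg v=\delta\in[0,\pi/10]$, the integrand of $\sigma$ has argument in $[\delta-\pi/2,4\delta]$. We may therefore rotate to $\delta=\pi/10$, where this interval is $[-2\pi/5,2\pi/5]$.

On that ray, $\operatorname{Re}\sigma$ is comparable to the integral of the modulus of its integrand, and the denominators are bounded below. Hence
$$|\partial_p^i\partial_\kappa^j\sigma|\le C|v|^{2i+j}\operatorname{Re}\sigma,\qquad|\partial_p^i\partial_\kappa^j(\kappa K)|\le C\int\frac{|v|^{2i+j}}{1+p|v|^2}\,e^{-\operatorname{Re}\sigma/2}\,|dv|.$$
Put $u=\sqrt p\,|v|$, $y=\kappa|v|$ and $s_1=\min(1,\sqrt{1+y}/u)$. Restricting $s$ to $[s_1/2,s_1]$ and to $[1/2,1]$, respectively, gives
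$$\operatorname{Re}\sigma\ge\frac{c|v|^2}{1+y+u\sqrt{1+y}},\qquad\operatorname{Re}\sigma\ge\frac{c|v|^2}{y}\ln\Big(1+\frac{y}{1+u^2}\Big).$$

For $pq\le1$, the first inequality implies $\operatorname{Re}\sigma\ge c\sqrt{|v|/m}$ when $|v|\ge m=1+\sqrt p+\kappa$. Thus, for $\kappa\le1$ and $j\ge1$,
$$|\partial_p^i\partial_\kappa^j(\kappa K)|\le C(1+\sqrt p)^{2i+j-1}.$$
Even $\kappa$ derivatives vanish at $\kappa=0$, as one sees by rotating back to real $v$. So $K$ is smooth in $q$, and $\partial_q^jK$ is bounded by a multiple of $\sup|\partial_\kappa^{2j+1}(\kappa K)|$. This proves the first part of Eq. (14).

For large $\kappa$, the second inequality gives $\operatorname{Re}\sigma\ge c|v|\ln\kappa/\kappa$ on $1\le|v|\le\kappa^2$. Larger $|v|$ contribute $O(e^{-c\sqrt\kappa})$. This proves the second part.

**The weight $\Pi$.** Start from
$$F=\frac1{2\pi}\int_{-\pi}^\pi(1+be^{i\alpha})^{n-l-1}(1+be^{-i\alpha})^{n+l}\,d\alpha$$
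and substitute $\tan(\alpha/2)=(\sqrt p+\sqrt q)v$. With $D=1+(p+q)v^2$, $\Lambda=v^2/D$ and $\varrho=4pq\Lambda^2$,
$$\frac{\Pi}{\sqrt p}=\frac1\pi\int_{-\infty}^\infty\frac{e^{-4\Lambda R(\varrho)}\cos2L\Theta}{D\sqrt{1-\varrho}}\,dv,\qquad\Theta=\arg\Big(1-2q\Lambda+\frac{2i\sqrt q\,v}{D}\Big).$$
Where $\varrho\ge\frac14$, the integrand is bounded in modulus by $3^{1/2-n}/[1+(\sqrt p+\sqrt q)^2v^2]$, and $\sqrt p+\sqrt q\ge2/\sqrt n$. Define $P$ by inserting a smooth cutoff equal to $1$ for $\varrho\le\frac14$ and to $0$ for $\varrho\ge\frac12$. The resulting error is $O(e^{-cn})$.

We have $\partial_p\Lambda=\partial_q\Lambda=-\Lambda^2$ and $p\Lambda,q\Lambda\le1$. Apart from the cosine, derivatives therefore cost only powers of $\Lambda$. These are absorbed by the exponential, and $e^{-\Lambda}/D\le1/(1+v^2)$ is integrable. The cosine is treated as follows.

- At fixed $l$, it is a Chebyshev polynomial of degree $2L$ in $(1-2q\Lambda)/\sqrt{1-\varrho}$. Markov's inequality costs $CL^2$ per derivative, which proves Eq. (15a).
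- At fixed $\beta$ and $v>0$, its argument is $2\sqrt{\beta\Lambda}$ times $\Theta/\sqrt{q\Lambda}$. The last factor is a smooth function of $q\Lambda$ and $D^{-1/2}$ on the compact range allowed by the cutoff. This proves Eq. (15b).
- At $q=0$, each derivative in Eq. (15c) is the integral of $D^{-1}e^{-4v(v-i\sqrt\beta)/D}$ times a polynomial in $\Lambda$, $1/D$ and $\sqrt\beta\,v/D$. Shift the contour to $\operatorname{Im}v=\sqrt\beta/2$, which crosses no pole if $p\beta\le1$. There the exponent is $-4|v|^2/D$, with $|\arg D|\le\pi/6$, $|D|\ge\frac34$ and $|\Lambda|\ge\beta/5$. This proves Eq. (15c).

**The term $W$.** In Eq. (11), with $h=1/n$ and $t=1+ihv$,
$$b=hv\,\frac{1+t}{2t}\sin\theta,\qquad ae^{-i\theta}=1-\frac{ih^2v^2}{2t}\,e^{-i\theta}\sin\theta,$$
$$F=\sum_j\frac{(b/h)^{2j}}{j!^2}\prod_{k=0}^{j-1}\Big[\big(1-(k+\tfrac12)h\big)^2-\eta^2\Big].$$
For complex $|h|\le c(1+v)^{-2}$ and $|\eta|\le\frac32$, the binomial series gives $|F|\le(1-|b|)^{-5/|h|-1}$. Hence $Y$ is analytic there, with $|Y|\le C|h|v\,e^{5v}$.

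Because $5<2\pi$, Cauchy's estimates justify termwise expansion on $v\le c'\sqrt n$. For larger $v$, Eqs. (6) and (7) express the $\theta$ integral through $Q(\omega)$ at $\nu=n+iv$. The bound $|Q|\le1/(n^2|\operatorname{Im}\omega|)$ is polynomial in $n$ and $v$, so this range contributes $O(e^{-c\sqrt n})$.

Euler's transformation gives $\overline{Y(-h)}=Y(h)$ for real $h$ and $\eta$. Thus $\operatorname{Re}Y$ is even in $h$ and vanishes at $h=0$, which proves Eq. (16).

For the leading term, use $(1-b^2)^{-n}F=I_0(2\varepsilon nb)+O(h^2)$ and $(1-b^2)^n(ae^{-i\theta})^{-2n}=1+ihv^2\sin\theta\cos\theta+O(h^2)$. These give
$$\operatorname{Re}Y=h^2(\partial_v-2\sin\theta\cos\theta)\big[v^3I_0(2\varepsilon v\sin\theta)\big]+O(h^4).$$
Expanding $1/(e^{2\pi v}-1)$ geometrically unfolds $\theta$ onto $(\pi,\infty)$. An integration by parts in $v$ then yields $W_0$ as stated in Eq. (19).
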